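\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DDer}{\mathbb{D}\mathrm{er}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\db}[1]{\{\!\!\{ #1 \}\!\!\}}
\newcommand{\Cxy}{\CC\langle x,y\rangle}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\wt}{\widetilde}
\newcommand{\px}{\frac{\partial}{\partial x}}
\newcommand{\py}{\frac{\partial}{\partial y}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{theorem*}{Theorem}
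\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\title{Double Poisson Cohomology of Generically Symplectic Path Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this note we compute, in all degrees, the double Poisson-Lichnerowicz cohomology of every double Poisson bracket on a path algebra that is symplectic at some sincere representation. Nothing is assumed about the degree of the bracket or about the way it degenerates. We attach to such a bracket a finite dimensional algebra, its residue algebra, and prove that the double Poisson cohomology is the cyclic cohomology of this algebra, shifted by one. In particular it is finite dimensional in each degree, which fails for classical Poisson cohomology already on the plane. We then determine the residue algebra for the quadratic bracket of Pichereau and Van de Weyer on $\Cxy$, and for a family of brackets of arbitrarily high degree.
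\end{abstract}

\section{Introduction}\label{intro}
We work over an algebraically closed field $\CC$ of characteristic zero, and $\otimes$ without a subscript is taken over $\CC$. Differentials have degree $+1$. Commutators and traces follow the Koszul sign rule.

A double Poisson bracket on an associative algebra $A$ is a linear map
$$\db{-,-}:A\otimes A\rightarrow A\otimes A$$
which is skew-symmetric, is a derivation in its second argument, and satisfies a Jacobi identity with values in $A^{\otimes 3}$. Van den Bergh \cite{VdB} introduced these brackets and showed that they induce Poisson structures on all representation spaces $\rep_\alpha(A)$. On a path algebra $A=\CC Q$ such a bracket is given by a double Poisson tensor $P$, an element of degree two of $T_A\DDer(A)$ with $\{P,P\}=0$ modulo commutators. The operator $\{P,-\}$ turns the space of necklaces into a complex. Its cohomology $H_P^\bullet(A)$ is the double Poisson cohomology of \cite{VdW,PV}, and the trace maps it to the Poisson cohomology of every $\rep_\alpha(A)$.

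Few of these groups are known. Pichereau and Van de Weyer \cite{PV} identified the weight one part of the cohomology of a linear bracket with Hochschild cohomology, and computed $H^0$ and $H^1$ for three types of brackets on $\Cxy$. Alekseev, Kawazumi, Kuno and Naef \cite{AKKN} treated degree one for the Kirillov-Kostant-Souriau bracket. Fairon and Valeri \cite{FV} extended the theory to arbitrary double Poisson algebras and computed it for constant brackets on quivers, among other examples. To our knowledge, no general method is available for nonlinear brackets.

We call $P$ \emph{generically symplectic} if the induced Poisson structure is nondegenerate at one representation $\rho$ which is nonzero at every vertex. On $\Cxy$ this holds for every bracket that induces a nonzero Poisson structure on the plane. In this note we compute the whole cohomology of all generically symplectic brackets.

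The answer is phrased in terms of the divisors along which $P$ degenerates. Consider the matrices $L$ over $A$ such that $\rho(L)$ is invertible and
\begin{equation}\label{logL}
\{P,L\}=L\theta_1-\theta_0L
\end{equation}
for some matrices $\theta_0,\theta_1$ of double derivations. Let $\cT_P$ be the category of the right $A$-modules $\coker L$. In Section \ref{corings} we rewrite the complex in terms of a coring, and in Section \ref{torsion} we resolve this coring by tensor products of one-sided comodules. From this we obtain
\begin{theorem*}[Thm. \ref{residue}, Section \ref{resalg}]
Let $P$ be generically symplectic. Then $\cT_P$ is the category of finite dimensional modules over a finite dimensional algebra $R_P$.
\end{theorem*}
We call $R_P$ the \emph{residue algebra}. Our main result is
\begin{theorem*}[Thm. \ref{main}, Section \ref{cyclic}]
Let $P$ be a generically symplectic double Poisson tensor on $\CC Q$. Then $H^0_P(\CC Q)=\CC^{Q_0}$, and
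$$H^k_P(\CC Q)\cong HC^{k-1}(R_P)\qquad\text{for all }k\geq 1,$$
where $HC^\bullet$ is cyclic cohomology. In particular every $H^k_P(\CC Q)$ is finite dimensional.
\end{theorem*}

For a log symplectic manifold $M$ with degeneracy hypersurface $Y$, the $k$-th Poisson cohomology is $H^k(M)\oplus H^{k-1}(Y)$ \cite{GMP,MO}. Our formula has the same shape, with $R_P$ in the role of $Y$. Classical finiteness results, however, need a transversality or holonomicity condition \cite{PS}, and the first Poisson cohomology of $x^2\px\wedge\py$ is infinite dimensional \cite{RV}. For the double bracket that lifts this structure, \cite{PV} found $\dim H^1=4$. The theorem shows that this finiteness is a general phenomenon. In Section \ref{examples} we identify the algebra behind the number $4$.
\begin{prop*}[Prop. \ref{quadratic}, Section \ref{examples}]
For $P=x\px x\py$ we have $R_P=\CC\oplus\CC^3$, where $\CC^3$ is an ideal of square zero. The dimensions of $H^0_P,H^1_P,H^2_P,\dots$ are $1,4,3,12,21,52,119,\dots$
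\end{prop*}
In the same section we lift $f(x)\px\wedge\py$ to $\Cxy$ for every nonzero polynomial $f$, and compute the residue algebra of the lift.

Our tools have several sources. The passage from differential tensor algebras to corings is due to Roiter \cite{Roiter}. Torsion modules come from the work of Cohn and Schofield \cite{Cohn,Schofield}. The recovery of an algebra from the $A_\infty$-structure on the extensions between its simple modules is explained by Keller \cite{KellerA}. The use of a resolution of the diagonal to compare two kinds of Hochschild homology is an idea of Polishchuk and Positselski \cite{PP}.

\section{Double Poisson Cohomology and Corings}\label{corings}
Let $Q$ be a finite quiver, $A=\CC Q$, and $S\subset A$ the span of the vertex idempotents $e_v$. The ring $A$ is hereditary and coherent on both sides, and its projective right modules are the direct sums of modules $e_vA$. Let $\Omega$ be the kernel of the multiplication $A\otimes_SA\rightarrow A$, put $\delta a=1\otimes a-a\otimes 1$, and let $\Lambda=\DDer(A)$ be the bimodule of $S$-linear double derivations. Both $\Omega$ and $\Lambda$ have the form $A\otimes_SU\otimes_SA$ with $U$ finite dimensional. Hence $X\otimes_A\Lambda$ is a projective right module for every right module $X$.

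The graded algebra $B=T_A\Lambda$ is the path algebra of the double of $Q$, with the new arrows in degree one. Fix a double Poisson tensor $P$. By \cite[\S\S 2--3]{VdB}, $d=\{P,-\}$ is a square zero derivation of $B$ that vanishes on $S$. For $a\in A$, the element $da$ is the double derivation $\db{a,-}$, up to a universal sign. By definition,
$$H^\bullet_P(A)=H^\bullet(B_\natural,d),\qquad B_\natural=B/[B,B].$$

Let $\pi:\Omega\rightarrow\Lambda$ be the bimodule map $\delta a\mapsto da$. If $\rho=\bigoplus\rho_v$ is a finite dimensional left module, then $\rho^*\otimes_A\pi\otimes_A\rho$ is, up to sign, the map from the cotangent to the tangent space at $\rho$ given by the Poisson tensor $\tr(P)$ \cite[\S 7]{VdB}.
\begin{defn}
The tensor $P$ is \emph{generically symplectic} if $\rho^*\otimes_A\pi\otimes_A\rho$ is bijective for some $\rho$ with all $\rho_v\neq0$.
\end{defn}
From now on we assume this and fix such a $\rho$.

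A \emph{connection} on a right module $X$ is a linear map $\nabla:X\rightarrow X\otimes_A\Lambda$ with $\nabla(xa)=\nabla(x)a+x\otimes da$. It is \emph{flat} if its extension to $\wt X=X\otimes_AB$ has square zero, so that $\wt X$ is a dg module. An element is \emph{horizontal} if $\nabla$ kills it.

Let $C=Ag\oplus\Lambda$ be the bimodule with $ga=ag+da$. It is projective on either side. It is an $A$-coring, with counit $\epsilon(g)=1$, $\epsilon(\Lambda)=0$ and coproduct
$$\Delta g=g\otimes g,\qquad \Delta\lambda=g\otimes\lambda+\lambda\otimes g-d\lambda\quad(\lambda\in\Lambda).$$
Right $C$-comodules are the same as right modules with a flat connection, the coaction being $x\mapsto x\otimes g+\nabla x$ \cite[\S 29]{BW}. Likewise a left comodule $Y$ gives a left dg module $\wt Y=B\otimes_AY$, and a bicomodule $Y$ gives a dg bimodule $\wt Y=B\otimes_AY\otimes_AB$. These functors are exact. The map $A\otimes_SA\rightarrow C$, $a\otimes b\mapsto agb$, is a morphism of corings which restricts to $\pi$ on $\Omega$.

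Call a dg module or bimodule $M$ \emph{negligible} if it has a graded submodule $M_0$ such that $d$ induces a bijection $M_0\rightarrow M/M_0$. Such an $M$ is acyclic. If $\cF$ is a dg module which is projective as a graded module, then $M\otimes_B\cF$ and $\Hom_B(\cF,M)$ are again negligible.

\begin{lemma}\label{counit}
The counit induces a surjection $\wt C\rightarrow B$ of dg bimodules and a surjection $\wt{C\otimes_A\rho}\rightarrow\rho$ of left dg modules, where $\Lambda$ acts on $\rho$ by zero. Both have negligible kernels.
\end{lemma}
\begin{proof}
The right and left connections of $C$ are $\Delta c-c\otimes g$ and $g\otimes c-\Delta c$. The counit sends their sum to $g\epsilon(c)-\epsilon(c)g=d\epsilon(c)$, so the first map is a chain map. Its kernel $M$ contains $M_0=B\otimes_A\Lambda\otimes_AB$, and $M/M_0$ is the kernel of $B\otimes_AB\rightarrow B$. The map $M_0\rightarrow M/M_0$ induced by $d$ is determined by $\lambda\mapsto1\otimes\lambda-\lambda\otimes1$. It is bijective because $B$ is the tensor algebra of $\Lambda$.

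For the second map take $M_0=B\otimes_A\Lambda\otimes_A\rho$. Then $M/M_0=B^{>0}\otimes_A\rho$, and $d$ induces the multiplication isomorphism up to sign.
\end{proof}

\section{Torsion Modules and a Resolution of the Diagonal}\label{torsion}
We state everything for right modules. The left-handed versions, with $\rho^*\otimes_A-$ in place of $-\otimes_A\rho$, are proved in the same way.

\begin{defn}
A right module $X$ is \emph{null} if $X\otimes^L_A\rho=0$. It is \emph{torsion} if it is null and finitely presented, and \emph{locally torsion} if it is a directed union of torsion submodules.
\end{defn}
Over a hereditary ring a complex is quasi-isomorphic to the sum of its cohomology modules. So kernels, images and cokernels of maps between null modules are null. Null modules are also closed under extensions and filtered colimits.

Since all $\rho_v\neq0$, a projective module $F$ is zero if $F\otimes_A\rho=0$, and is finitely generated if $F\otimes_A\rho$ is finite dimensional. It follows that the torsion modules are the cokernels of the maps $L:F_1\rightarrow F_0$ between finitely generated projectives with $L\otimes\rho$ invertible, and that such maps are injective. Thus
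$$T\mapsto T^\vee=\Ext^1_A(T,A)=\coker L^*$$
is a duality between right and left torsion modules. The next lemma is essentially known \cite{Cohn,Schofield}.

\begin{lemma}\label{tors}
\begin{enumerate}
\item[(a)] Every map from a locally torsion module to a projective module is zero.
\item[(b)] A null submodule of a torsion module is torsion. Torsion modules form an abelian category with finite dimensional $\Hom$ spaces, in which all objects have finite length.
\item[(c)] Locally torsion modules are closed under null submodules, null quotients and extensions.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The image is projective and is killed by $-\otimes_A\rho$.

(b) A finitely presented module $T=F_0/F_1$ has a projective submodule $F$ of finite codimension (cf.\ \cite{Lewin}). Indeed, order the paths forming the basis of $F_0$ by length and then lexicographically. By successive reduction, choose finitely many generators of $F_1$ such that no leading path is an initial segment of another. The paths that do not begin with a leading path form a basis of $T$, and those of length at least $m$ span the required submodule when $m$ is large.

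Let $T$ be torsion and $X\subset T$ null. Then $X\cap F$ is projective, and
$$(X\cap F)\otimes_A\rho\cong\Tor_1^A(X/(X\cap F),\rho)$$
is finite dimensional. So $X\cap F$, and hence $X$, is finitely generated. Applied to the union of a chain, this gives the ascending chain condition on torsion submodules. The descending one follows by duality. Finally, if $T_1$ is torsion then $\Hom_A(T_1,T)$ embeds in $\Hom_A(T_1,T/F)$ by (a), so it is finite dimensional.

(c) The first two statements follow from (b). The third holds because $\Ext^1_A(T,-)$ commutes with filtered colimits when $T$ is finitely presented.
\end{proof}

\begin{lemma}\label{auto}
Let $X$ be locally torsion, and let $Y$ be a module with a connection. Then $X$ has at most one connection, which is flat and commutes with every $A$-linear map $X\rightarrow Y$. If $X\subset Y$, then $X$ is stable under the connection of $Y$.
\end{lemma}
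\begin{proof}
In each case the obstruction is an $A$-linear map from $X$ to a module of the form $W\otimes_A\Lambda$. It vanishes by Lemma \ref{tors}(a).
\end{proof}

\begin{defn}
We denote by $\cT_P$ the full subcategory of the torsion right modules that admit a connection.
\end{defn}
By Lemma \ref{auto}, $\cT_P$ is closed under subobjects and quotients in the category of torsion modules, though in general not under extensions. A connection on $\coker L$ lifts to a connection $d+\theta_0$ on $F_0$ that preserves the image of $L$, and conversely. So $\coker L$ lies in $\cT_P$ exactly when (\ref{logL}) has a solution.

\begin{lemma}\label{horizontal}
Let $X$ be a null module with a connection. Then every horizontal element of $X$ lies in a torsion submodule.
\end{lemma}
\begin{proof}
The map $\pi\otimes\rho:\Omega\otimes_A\rho\rightarrow\Lambda\otimes_A\rho$ presents a left torsion module $T'$. Since $X$ is null and $0\rightarrow\Omega\otimes_A\rho\rightarrow A\otimes_S\rho\rightarrow\rho\rightarrow0$ is a projective resolution, the first map in
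$$X\otimes_A\Omega\otimes_A\rho\longrightarrow X\otimes_S\rho\xrightarrow{\ \nabla\otimes1\ }X\otimes_A\Lambda\otimes_A\rho$$
is bijective. By the Leibniz rule the composite is $-1\otimes\pi\otimes1$, and its kernel is $\Hom_A(T'^\vee,X)$.

Let $q=qe_v$ be horizontal and $0\neq w\in\rho_v$. Then $q\otimes w$ comes from an element of this kernel, that is, from a map $T'^\vee\rightarrow X$. Its image $X_0$ is torsion, and $q\otimes w\in X_0\otimes_S\rho$. So $q\in X_0$.
\end{proof}

We can now resolve the coring $C$.
\begin{prop}\label{diagonal}
There are right comodules $E_v\supset e_vA$ and left comodules $E'_v\supset Ae_v$, with torsion quotients, such that
$$\rho^*\otimes_AC=\bigoplus_v\rho_v^*\otimes E_v,\qquad C\otimes_A\rho=\bigoplus_vE'_v\otimes\rho_v.$$
With $D=\bigoplus_vE'_v\otimes E_v$, there is an exact sequence of bicomodules
\begin{equation}\label{res}
0\longrightarrow C\longrightarrow D\longrightarrow Z\longrightarrow0
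\end{equation}
in which $g\mapsto\sum e_v\otimes e_v$. The bicomodule $Z$ has a finite filtration with factors $T'\otimes T$, where $T'$ and $T$ are simple left and right torsion modules with connections.
\end{prop}
\begin{proof}
Both $A\otimes_SA$ and $C$ are extensions of $A$ that split on either side. Hence $\rho^*\otimes_SA\rightarrow\rho^*\otimes_AC$ has the same kernel and cokernel as $\rho^*\otimes\pi$. It is therefore injective with torsion cokernel, and
$$\rho^*\otimes_A^LC\otimes_A^L\rho=\rho^*\otimes_S\rho=:\Gamma.$$
Compose $\Delta$ with $A\rightarrow\End(\rho)=\rho\otimes\rho^*$ to get
$$\Delta_\rho:C\longrightarrow(C\otimes_A\rho)\otimes(\rho^*\otimes_AC).$$
This map induces on $\Gamma$ its structure as the sum of the matrix coalgebras $\rho_v^*\otimes\rho_v$. It makes $\rho^*\otimes_AC$ a left and $C\otimes_A\rho$ a right $\Gamma$-comodule, compatibly with the coactions of $C$. Decomposing these $\Gamma$-comodules defines $E_v$ and $E'_v$.

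By coassociativity, $\Delta_\rho$ is a bicomodule map into the cotensor product over $\Gamma$, which is $D$. It sends $g$ to $\sum e_v\otimes e_v$. After applying $\rho^*\otimes^L_A-$, it becomes the coaction isomorphism from $\rho^*\otimes_AC$ to its cotensor product with $\Gamma$. The same holds on the other side. So the kernel and the cokernel $Z$ of $C\rightarrow D$ are null on both sides. The kernel is also projective, hence zero.

We show next that $Z$ is locally torsion as a right module. The sum $Z_0$ of its torsion submodules is locally torsion. By Lemma \ref{horizontal}, it contains the images of the horizontal elements $E'_v\otimes e_v$. So $Z/Z_0$ is a null quotient of $\bigoplus E'_v\otimes(E_v/e_vA)$, and Lemma \ref{tors}(c) applies. Likewise $Z$ is locally torsion as a left module.

Let $z\in Z$, and choose a torsion right submodule $T\subset Z$ containing $z$. The left module $\Hom_A(T,Z)$ is the kernel of a map between locally torsion left modules, so it is locally torsion. Choose a torsion submodule $T'$ of it that contains the inclusion of $T$. Then $z$ lies in the image of a bimodule map $T'\otimes T\rightarrow Z$. As $Z$ is a finitely generated bimodule, it is a quotient of a finite sum of such tensor products.

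We work in the abelian category of bimodules that are null on both sides. If $T'$ and $T$ are simple torsion modules, then $T'\otimes T$ is simple in this category. Indeed, $\End_A(T)=\CC$, so a null right submodule has the form $V\otimes T$. For it to be a subobject, $V$ must be a null submodule of $T'$. Hence $Z$ has finite length, with factors of this form. By Lemma \ref{auto}, a composition series consists of sub-bicomodules, the modules $T'$ and $T$ inherit connections, and each factor carries the product structure.
\end{proof}
We write $\ell(Z)$ for the number of these factors.

\section{The Residue Algebra}\label{resalg}
A \emph{model} is a right dg $B$-module $\cF$ with the following two properties. As a graded module it is finitely generated projective, with generators in degrees $-1$ and $0$. Its reduction $\cF\otimes_BA=(L:F_1\rightarrow F_0)$ has $L\otimes\rho$ invertible. We call $\cF$ a model of $T=\coker L$. Left models are defined similarly. We put $\cF^*=\Hom_B(\cF,B)$.

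\begin{lemma}\label{models}
\begin{enumerate}
\item[(a)] If $\cF$ is a model of $T$, then $T\in\cT_P$ and there is a surjection $\cF\rightarrow\wt T$ with negligible kernel. Every $T\in\cT_P$ has a model $\cF_T$, and $\cF_T^*[1]$ is a model of $T^\vee$.
\item[(b)] The complex $\Hom_B(\cF_T,\cF_{T_1})$ has no cohomology in negative degrees, and its $H^0$ is $\Hom_A(T,T_1)$. In the homotopy category, the extension closure of the models of the simple objects is equivalent to $\cT_P$.
\item[(c)] The complex $\cF_T\otimes_B\wt E'_v$ is acyclic, and $H^\bullet(\wt E'_v)=\CC e_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $M_0\subset\cF$ be generated by $\cF^{-1}=F_1$. The map $M_0\rightarrow\cF/M_0$ induced by $d$ is $L\otimes B$, which is injective. So $M_0+dM_0$ is a negligible dg submodule, with quotient $T\otimes_AB$.

Conversely, lift the connection of $T=F_0/F_1$ to a connection $\nabla$ on $F_0$. Its extension to $F_0\otimes_AB$ preserves $F_1\otimes_AB$, and $\nabla^2$ takes values there. Put
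$$\cF_T=(F_0\otimes_AB)\oplus(F_1\otimes_AB)[1],\qquad d(p_0,p_1)=(\nabla p_0+p_1,\,-\nabla^2p_0-\nabla p_1).$$
The last claim holds because the reduction of $\cF_T^*$ is $L^*$.

(b) By (a), the complex is quasi-isomorphic to $\Hom_B(\cF_T,\wt T_1)$. This vanishes in negative degrees, and its $0$-cocycles are the maps $T\rightarrow T_1$ commuting with the connections. By Lemma \ref{auto} these are all $A$-linear maps. An extension of two models is again a model. Conversely, a short exact sequence in $\cT_P$ lifts to a graded split exact sequence of models, by choosing compatible presentations and compatible lifts of the connections.

(c) By Lemma \ref{counit}, $\bigoplus\wt E'_v\otimes\rho_v\rightarrow\rho$ is a surjection with negligible kernel, and it maps $e_v\otimes\rho_v$ identically to $\rho_v$. This gives the second claim. The first follows because $\cF_T\otimes_B\rho$ is the acyclic complex $L\otimes\rho$.
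\end{proof}
In particular, $T\mapsto T^\vee$ is a duality between $\cT_P$ and its left-handed version.

Let $T_1,\dots,T_s$ be pairwise non-isomorphic simple objects of $\cT_P$ such that every factor of $Z$ has the form $T_i^\vee\otimes T_j$. Choose models $\cF_j$ for them and put
$$\cF=\bigoplus\cF_j,\qquad\cE=\End_B(\cF),\qquad R_0=\bigoplus\CC\kappa_j\subset\cE,$$
where $\kappa_j$ is the projection onto $\cF_j$. For a dg $B$-bimodule $M$, define the dg $\cE$-bimodule
$$\Phi(M)=\cF\otimes_BM\otimes_B\cF^*.$$
The functor $\Phi$ is exact and sends negligible bimodules to acyclic ones. Moreover $\Phi(B)=\cE$, and $\Phi(\wt D)$ is acyclic by Lemma \ref{models}(c).

\begin{theorem}\label{residue}
The category $\cT_P$ is equivalent to the category of finite dimensional modules over a basic algebra $R_P$ of dimension $\ell(Z)$. If $T_1,\dots,T_s$ are all its simple objects and $J$ is the radical of $R_P$, then $R_P=R_0\oplus J$, and there is a quasi-isomorphism of dg $R_0$-algebras
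$$\phi:G\longrightarrow\cE,$$
where $G=T_{R_0}(J^*[-1])$ is the cobar construction of the coalgebra $R_P^*$.
\end{theorem}
\begin{proof}
By Lemma \ref{models}(b), $H^{<0}(\cE)=0$ and $H^0(\cE)=R_0$. Take a strictly unital minimal $A_\infty$-model of $\cE$ over $R_0$. It is augmented for degree reasons. Its bar construction
$$\mathfrak b=T_{R_0}(H^{>0}(\cE)[1])$$
is a conilpotent dg coalgebra in degrees $\geq0$. Let $G_1$ be the cobar construction of $\mathfrak b$. By bar-cobar duality \cite{KellerA,LH}, there is a quasi-isomorphism $G_1\rightarrow\cE$, and $R_0\otimes^L_{G_1}R_0\simeq\mathfrak b$.

In the derived category of $G_1$-bimodules, Lemma \ref{counit} and (\ref{res}) give
$$G_1\simeq\Phi(B)\simeq\Phi(\wt C)\simeq\Phi(\wt Z)[-1].$$
By Lemma \ref{models}(a), a factor $T_i^\vee\otimes T_j$ of $Z$ contributes to the right hand side the bimodule
$$\Phi(\cF_i^*\otimes\cF_j)=\cE\kappa_i\otimes\kappa_j\cE\simeq G_1\kappa_i\otimes\kappa_jG_1.$$
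So $G_1$ is an iterated extension of $\ell(Z)$ such bimodules, none of them shifted. Tensoring with $R_0$ on both sides, we find that $H^\bullet(\mathfrak b)$ is concentrated in degree zero and has dimension $\ell(Z)$. Since it contains $R_0$, we get $s\leq\ell(Z)$. Hence $\cT_P$ has finitely many simple objects, and from now on we take all of them.

As $\mathfrak b^{<0}=0$, the space $\mathfrak c=H^0(\mathfrak b)$ is a subcoalgebra of $\mathfrak b$, and the inclusion is a quasi-isomorphism. Put $R_P=\mathfrak c^*$. Then $R_P=R_0\oplus J$ with $J$ nilpotent. The induced map $G\rightarrow G_1$ is a quasi-isomorphism, because the filtration by word length is finite in each degree. This gives $\phi$.

Finally, $\Hom_B(\cF,-)$ identifies the triangulated category generated by the $\cF_j$ with the one generated by the $\kappa_jG$ in the derived category of $G$. The extension closure of the $\kappa_jG$ consists of the twisted tensor products $V\otimes_{R_0}G$, where $V$ is a finite dimensional $\mathfrak c$-comodule. As $G^{<0}=0$, the morphisms between these are the comodule maps. Now apply Lemma \ref{models}(b).
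\end{proof}

\begin{defn}
The algebra $R_P$ is the \emph{residue algebra} of $P$ (with respect to $\rho$).
\end{defn}

\section{Double Poisson Cohomology and Cyclic Cohomology}\label{cyclic}
We use the small Hochschild complex of a tensor algebra \cite{Quillen}. Let $\Omega^1B$ be the kernel of $B\otimes_SB\rightarrow B$, with its universal derivation $\delta$ of degree zero. For a dg bimodule $M$ put
$$\HH(B,M)=M/[S,M]\ \oplus\ (M\otimes_{B^e}\Omega^1B)[1],\qquad\partial(m,w)=(dm+bw,\,-dw),$$
where $b(m\,\delta\beta)=[m,\beta]$. This is the tensor product of $M$ with the cone of $\Omega^1B\rightarrow B\otimes_SB$, which is projective as a graded bimodule. So $\HH(B,-)$ is exact and sends negligible bimodules to acyclic complexes. If $X$ is a right and $Y$ a left dg module, and $X$ is projective as a graded module, then the natural map
\begin{equation}\label{external}
\HH(B,Y\otimes X)\longrightarrow X\otimes_BY
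\end{equation}
is a quasi-isomorphism.

Define $\HH(G,-)$ in the same way, relative to $R_0$. Since $J$ is nilpotent, $\Omega^1G$ is a finite extension of shifted bimodules $G\kappa_i\otimes\kappa_jG$. Hence $\HH(G,-)$ preserves all quasi-isomorphisms.

To compare the two functors, write $\cF_j=V_j\otimes_SB$ with $V_j$ a finite dimensional graded $S$-module. The differential of $\cF$ is then $d+\Theta$, where $\Theta$ is a matrix over $B$ which commutes with the $\kappa_j$ and satisfies $d\Theta+\Theta^2=0$. Elements of $\Phi(M)$ are matrices over $M$, and the differential of $\Phi(M)$ is $d'=d+[\Theta,-]$. Let $\str$ be the supertrace, and put $\tau(m\,\delta\gamma)=\str(m\,\delta\phi(\gamma))$ for $\gamma\in G$.

\begin{lemma}\label{trace}
The formula
$$c_M(m,w)=\big(\str m,\ \tau(w)-\str(\delta\Theta\,m)\big)$$
defines a chain map $c_M:\HH(G,\Phi(M))\rightarrow\HH(B,M)$, natural in $M$.
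\end{lemma}
\begin{proof}
We have $b\tau(w)=\str(bw)$, and the claim follows from the three identities
\begin{align*}
\str(d'm)&=d\str m-b\str(\delta\Theta\,m),\\
d\str(\delta\Theta\,m)&=-\str(\delta\Theta\,d'm),\\
\tau(dw)&=d\tau(w)-\str(\delta\Theta\,bw).
\end{align*}
The first is the definition of $b$. The second follows from $d\,\delta\Theta=-\delta\Theta\,\Theta-\Theta\,\delta\Theta$ and the cyclicity of $\str$ with values in $M\otimes_{B^e}\Omega^1B$. For the third, let $w=m\,\delta\gamma$ and write $\gamma$ for $\phi(\gamma)$. Then $\delta(d'\gamma)=d'(\delta\gamma)+[\delta\Theta,\gamma]$, so
$$\tau(dw)-d\tau(w)=(-1)^{|m|}\str(m[\delta\Theta,\gamma])=-\str(\delta\Theta\,[m,\gamma]).\qedhere$$
\end{proof}

\begin{prop}\label{hochschild}
The composite
$$\HH(G,G)\xrightarrow{\ \phi\ }\HH(G,\cE)\xrightarrow{\ c_B\ }\HH(B,B)\longrightarrow\HH(B,B)/S$$
is a quasi-isomorphism.
\end{prop}
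\begin{proof}
The first arrow is a quasi-isomorphism. So we have to show that $S\rightarrow\cone(c_B)$ is one. The functor $M\mapsto\cone(c_M)$ is exact and sends negligible bimodules to acyclic complexes.

Let $M=\cF_i^*\otimes\cF_j$. By (\ref{external}), $\HH(B,M)\rightarrow\kappa_j\cE\kappa_i$ is a quasi-isomorphism. Its composite with $c_M$ is given by multiplication on $\Phi(M)=\cE\kappa_i\otimes\kappa_j\cE$. Replacing $\Phi(M)$ by the quasi-isomorphic $G\kappa_i\otimes\kappa_jG$ identifies this composite with $\phi:\kappa_jG\kappa_i\rightarrow\kappa_j\cE\kappa_i$. Hence $\cone(c_M)$ is acyclic. By Lemma \ref{models}(a) and Proposition \ref{diagonal}, so is $\cone(c_{\wt Z})$.

We therefore have quasi-isomorphisms
$$\cone(c_B)\longleftarrow\cone(c_{\wt C})\longrightarrow\cone(c_{\wt D})\longleftarrow\HH(B,\wt D),$$
the last one because $\Phi(\wt D)$ is acyclic. The cocycle $e_vg$ in the second complex maps to $e_v$ in the first and to $e_v\otimes e_v$ in the third.

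It remains to see that the classes of the $e_v\otimes e_v$ form a basis of the cohomology of $\HH(B,\wt D)$. The quotient $T=E_v/e_vA$ lies in $\cT_P$. By Lemma \ref{models} and (\ref{external}),
$$\HH(B,\wt E'_v\otimes\wt T)\simeq\cF_T\otimes_B\wt E'_v\simeq0.$$
Hence $\HH(B,\wt E'_v\otimes\wt E_v)\simeq\HH(B,\wt E'_v\otimes e_vB)\simeq e_v\wt E'_v$, whose cohomology is $\CC e_v$.
\end{proof}

\begin{theorem}\label{main}
Let $P$ be a generically symplectic double Poisson tensor on $A=\CC Q$. Then $H^0_P(A)=S$, and
$$H^k_P(A)\cong HC^{k-1}(R_P)\qquad\text{for all }k\geq1.$$
\end{theorem}
\begin{proof}
The complexes $\HH(B,B)$ and $\HH(G,G)$ carry Connes' operator $N(m,w)=(0,\delta m)$, which has degree $-1$ and anticommutes with $\partial$. The map of Proposition \ref{hochschild} commutes with $N$, since $\tau(\delta\gamma)=\delta\str\phi(\gamma)$. Let $u$ be a variable of degree two. Both complexes are bounded below, so we obtain a quasi-isomorphism
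\begin{equation}\label{mixed}
\HH(G,G)[u]\longrightarrow(\HH(B,B)/S)[u]
\end{equation}
for the differentials $\partial+uN$.

The complex $\HH(G,G)$, with its operator $N$, is the dual of the normalized mixed complex of $R_P$ relative to the separable subalgebra $R_0$. So the left hand side of (\ref{mixed}) computes $HC^\bullet(R_P)$ \cite{Quillen,Loday}.

On the right hand side, $B$ is a tensor algebra over $S$. On cyclic paths of any length $n\geq1$, the maps $b$ and $\delta$ are $1-t$ and $1+t+\dots+t^{n-1}$, where $t$ is the signed rotation. Thus, with $\bar B=B/(S+[S,B])$ and $\Omega^1_\natural=B\otimes_{B^e}\Omega^1B$, the sequence
$$0\longrightarrow B_\natural/S\xrightarrow{\ \delta\ }\Omega^1_\natural\xrightarrow{\ b\ }\bar B\xrightarrow{\ \delta\ }\Omega^1_\natural\xrightarrow{\ b\ }\bar B\longrightarrow\cdots$$
is exact. The right hand side of (\ref{mixed}) is the total complex of the first quadrant bicomplex formed by the terms after $B_\natural/S$. Its cohomology in degree $k-1$ is therefore $H^k(B_\natural/S)$. This proves the theorem for $k\geq1$. For $k=0$ it shows that $H^0(B_\natural/S)=0$.
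\end{proof}

\begin{cor}\label{finite}
Let $P$ be generically symplectic, and let $s$ be the number of simple $R_P$-modules.
\begin{enumerate}
\item[(a)] Every $H^k_P(A)$ is finite dimensional. In particular, $P$ has a finite dimensional space $HC^1(R_P)$ of first order deformations, modulo trivial ones.
\item[(b)] We have $H^1_P(A)\cong(R_P/[R_P,R_P])^*$. This group vanishes if and only if $\pi:\Omega\rightarrow\Lambda$ is an isomorphism.
\item[(c)] If $R_P$ has finite global dimension, then $H^k_P(A)$ is $\CC^s$ for odd $k$ and zero for even $k>0$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (a) and the first claim of (b) are immediate. The group in (b) vanishes exactly when $R_P=0$. In that case $E_v=e_vA$, $E'_v=Ae_v$ and $Z=0$, so $A\otimes_SA\rightarrow C$ is bijective, and so is $\pi$. Conversely, if $\pi$ is bijective then $C=A\otimes_SA=D$ and $Z=0$. Part (c) follows from Keller's theorem \cite{KellerHC} that a basic algebra of finite global dimension has the same cyclic homology as its semisimple quotient.
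\end{proof}

For homogeneous brackets, the theorem also computes classical Poisson cohomology in a range.
\begin{cor}\label{classical}
Let $A$ be a free algebra, and let $P$ be generically symplectic and homogeneous of degree $p$ in the generators. Grade polyvector fields by their degree $k$ and the polynomial degree $m$ of their coefficients. In bidegrees with $k+m+p\leq n$, the trace identifies the $\GL_n$-invariant Poisson cohomology of $\rep_n(A)$ with the free graded commutative algebra on $\bigoplus_{j\geq1}H^j_P(A)\cong\bigoplus_{j\geq1}HC^{j-1}(R_P)$.
\end{cor}
\begin{proof}
The trace gives a chain map from the free graded commutative algebra on $B_\natural/\CC$ to the invariant polyvector fields. By the fundamental theorems for matrix invariants \cite{Procesi}, it is bijective when $k+m\leq n$. The differential raises $k+m$ by $p$, and taking invariants or symmetric powers commutes with cohomology.
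\end{proof}
So for such brackets, the invariant classes of degree $k$ that are not polynomials in traces have polynomial degree greater than $n-k-p$. We do not know whether they disappear altogether for large $n$.

\begin{remark}
Some hypothesis on $P$ is needed: for $P=x\px\px$, already $H^0_P$ is infinite dimensional \cite{PV}. Our method does not apply to such everywhere degenerate brackets.
\end{remark}

\begin{remark}
The cyclic cohomology of every finite dimensional unital algebra $R$ occurs as a direct summand in Theorem \ref{main}. Make $V=R\oplus R^*$ an algebra by letting $R$ act on the left of $R^*$, with $R^*V=0$. The linear bracket attached to $V$ in \cite{PV} is nondegenerate at the one-dimensional representation $(r,\varphi)\mapsto\varphi(1)$. The part of its complex with constant coefficients is Connes' complex of $V$, and $R$ is a retract of $V$.
\end{remark}

\section{Examples of $H^\bullet$ for several double Poisson structures on $\Cxy$}\label{examples}
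Let $A=\Cxy$. In each example, $\pi$ becomes bijective over $A'=A[f^{-1}]$ for some nonzero $f\in\CC[x]$. We take for $\rho$ a character with $\rho(f)\neq0$. The coring $A'\otimes_AC\otimes_AA'$ is then $A'\otimes A'$, so we have a map
$$\iota:C\rightarrow A'\otimes A',\qquad\iota(g)=1\otimes1,\qquad\iota(da)=1\otimes a-a\otimes1.$$

\begin{lemma}\label{embed}
The maps $(\rho\otimes1)\iota$ and $(1\otimes\rho)\iota$ embed $E$ and $E'$ in $A'$. Under these embeddings, $Z=(E'\otimes E)/\iota(C)$.
\end{lemma}
\begin{proof}
We have $A'\otimes_A^L\rho=\rho$, so $A'/A$ is null. The kernel $T$ of $E\rightarrow A'$ is isomorphic to the kernel of $E/A\rightarrow A'/A$, hence is torsion. It is a subcomodule of $E=\rho^*\otimes_AC$ by Lemma \ref{auto}. The counit $E\rightarrow\rho^*$ vanishes on $T$, since $T\otimes_A\rho=0$, and so $T=0$. The same applies to $E'$. As $\iota$ respects coproducts, $\Delta_\rho$ becomes $\iota$.
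\end{proof}

For a root $a$ of $f$, the torsion module $A/(x-a)A$ is simple. Indeed, a torsion quotient of it has the form $A/hA$, and $h$ divides $x-a$. Suppose that $Z$ has a filtration by sub-bimodules with $n$ factors, each generated by an element that is killed by some $x-a$ on the left and some $x-b$ on the right, where $a,b$ are roots of $f$. Then $\dim R_P=\ell(Z)\leq n$. We will use this bound together with the following formula.

\begin{lemma}\label{count}
Suppose $J^2=0$, and let $M$ be the $s\times s$ matrix with entries $\dim\kappa_iJ\kappa_j$. Let $\varphi$ be Euler's function. Then for $k\geq1$,
$$\dim H^k_P(A)=\frac1k\sum_{j\mid k}(-1)^{k+j}\varphi(k/j)\tr(M^j)+\begin{cases}s&k\text{ odd},\\0&k\text{ even}.\end{cases}$$
\end{lemma}
\begin{proof}
The differential of $G$ is zero. The exact sequence in the proof of Theorem \ref{main}, applied to $G$, gives $HC^{k-1}(R_P)=HC^{k-1}(R_0)\oplus(G_\natural)^k$. The last space is the space of coinvariants of the signed rotation on closed paths of length $k$. There are $\varphi(k/j)$ rotations of order $k/j$, and each has trace $(-1)^{k+j}\tr(M^j)$.
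\end{proof}

\subsection{The quadratic double Poisson tensor $x\px x\py$}
This is the bracket with $\db{x,y}=x\otimes x$ and $\db{x,x}=\db{y,y}=0$. In a suitable basis $\xi,\eta$ of $\Lambda$ we have
$$dx=x\eta x,\qquad dy=x\xi x.$$

\begin{prop}\label{quadratic}
For $P=x\px x\py$, the residue algebra is $\CC\oplus J$ with $\dim J=3$ and $J^2=0$. Hence, for $k\geq1$,
$$\dim H^k_P(\Cxy)=\frac1k\sum_{j\mid k}(-1)^{k+j}\varphi(k/j)\,3^j+\frac{1-(-1)^k}{2}.$$
\end{prop}
\begin{proof}
Put $u=x^{-1}$. Then $\iota(\eta)=u\otimes1-1\otimes u$ and $\iota(\xi)=u\otimes yu-uy\otimes u$. So $E=uA+yuA$ and $E'=Au+Auy$, and $Z$ is generated by
$$z_0=u\otimes u,\qquad z_1=u\otimes yu=uy\otimes u,\qquad z_2=uy\otimes yu.$$
In $Z$ we have $xz_0=z_0x$. Calling this element $z$, we find
$$xz=zx=0,\qquad xz_i=y^iz,\qquad z_ix=zy^i\qquad(i=0,1,2).$$
Thus $\ell(Z)\leq4$, and $T=A/xA$ is the only simple object of $\cT_P$. So $R_P$ is local of dimension at most $4$.

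Let $\varepsilon$ be a nonzero $2\times2$ matrix of square zero, and put $L=x+\varepsilon q$ with $q\in\CC+\CC y+\CC y^2$. Then $dq\in x\Lambda+\Lambda x$ and $\varepsilon x=\varepsilon L=L\varepsilon$, while
$$dL=L\eta x-\varepsilon q\eta L+\varepsilon\,dq.$$
So $L$ satisfies (\ref{logL}). The modules $\coker L$ give a three-dimensional subspace of $\Ext^1_A(T,T)=A/(xA+Ax)$ consisting of extensions in $\cT_P$. Hence $\dim J/J^2\geq3$, which determines $R_P$. Now apply Lemma \ref{count}.
\end{proof}
For $k=1$ the formula gives $4$, in agreement with the direct computation in \cite{PV}.

\subsection{The double Poisson tensors lifting $f(x)\px\wedge\py$}
Let $f\in\CC[x]$ have degree $m\geq1$. In Sweedler notation, write
$$f_{(1)}\otimes f_{(2)}=\frac{f\otimes1-1\otimes f}{x\otimes1-1\otimes x}.$$
Give $\CC\langle x,v\rangle$ the constant bracket $\db{x,v}=1\otimes1$, $\db{x,x}=\db{v,v}=0$. The elements $x$ and $y=f(x)v$ generate a free subalgebra, and
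$$\db{x,y}=f\otimes1,\qquad\db{y,y}=f_{(1)}y\otimes f_{(2)}-f_{(1)}\otimes f_{(2)}y.$$
So this subalgebra is a double Poisson algebra. Its tensor $P_f$ induces $f(x)\px\wedge\py$ on the plane. For $f=x$ it is the linear tensor $x\px\py+y\py\py$ of \cite{PV}. In a suitable basis of $\Lambda$,
$$dx=\eta f,\qquad dy=f\xi+f_{(1)}\eta f_{(2)}y-f_{(1)}y\eta f_{(2)}.$$

\begin{prop}\label{family}
The residue algebra of $P_f$ is the algebra of dimension $m^2$
$$R_f=\CC\langle t,\zeta\rangle\big/\big(f(t),\ f_{(1)}(t)\,\zeta\,f_{(2)}(t),\ \zeta t^j\zeta\ \ (j\geq0)\big).$$
\end{prop}
\begin{proof}
The ideal generated by $\zeta$ has square zero and is the $\CC[t]$-bimodule
$$W=\CC[t_1,t_2]\Big/\Big(f(t_1),\ \frac{f(t_1)-f(t_2)}{t_1-t_2}\Big),$$
of dimension $m(m-1)$. So $R_f$ is basic of dimension $m^2$.

Put $e=f^{-1}$ and $\mu=e[x,y]$. Solving the equations for $dx$ and $dy$ gives
$$\iota(\eta)=1\otimes ex-x\otimes e,\qquad\iota(\xi)=1\otimes ey-y\otimes e+f_{(1)}\mu\otimes ef_{(2)}.$$
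Hence $E=eA$ and $E'=A+A\mu$. The bimodule $Z$ is generated by $q=1\otimes e$ and $p=\mu\otimes e$, which satisfy
$$qf=0,\qquad xq=qx,\qquad fp=[x,y]q,\qquad f_{(1)}pf_{(2)}=yq-qy.$$
Over $\CC[x]$, the element $q$ generates a quotient of $\CC[x]/(f)$. Modulo $AqA$, the element $p$ generates a quotient of $W$. Therefore $\ell(Z)\leq m+m(m-1)=m^2$.

Now let $L=x-t-\zeta y\in R_f\otimes A$. We compute in $R_f\otimes\Lambda$ modulo left and right multiples of $L$. Applying $\lambda x\equiv\lambda(t+\zeta y)$ repeatedly gives
$$dx=\eta f(x)\equiv f_{(1)}(t)\zeta\,\eta f_{(2)}(x)y.$$
If $\lambda$ has coefficients in the ideal $(\zeta)$, then $x\lambda\equiv t\lambda$ and $\lambda x\equiv\lambda t$. So
$$\zeta\,dy\equiv f(t)\zeta\,\xi+f_{(1)}(t)\zeta\,\eta f_{(2)}(x)y-f_{(1)}(t)\zeta f_{(2)}(t)\,y\eta\equiv dx.$$
Thus $dL\equiv0$, and $V\mapsto\coker(L_V:V\otimes A\rightarrow V\otimes A)$ is an exact functor from finite dimensional $R_f$-modules to $\cT_P$.

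This functor is fully faithful. A map between two such cokernels is given by matrices with $U_0L_V=L_{V'}U_1$. Modulo $L_{V'}$ we can write $U_0$ uniquely as $u+yU$ with $u$ constant. Comparing the monomials that begin with $x$ gives $U_1=u$. The remaining terms give $ut=tu$ and $UL_V=u\zeta-\zeta u$, and the last equation forces $U=0$.

The functor also sends simple modules to the simple objects $A/(x-a)A$. Its image is therefore closed under subobjects and quotients, so $R_f$ is a quotient of $R_{P_f}$. Since $\dim R_{P_f}\leq m^2$, the two algebras are isomorphic.
\end{proof}

When $f$ has distinct roots, $R_f$ has radical square zero, with one arrow from each root to each other root. Lemma \ref{count} then gives
\begin{cor}
Let $f$ have $m$ distinct roots, where $m=\deg f$. Then $\dim H^k_{P_f}(\Cxy)$ is given by Lemma \ref{count} with $s=m$ and $\tr(M^j)=(m-1)^j+(-1)^j(m-1)$. In particular, $\dim H^1_{P_f}=m$ and $\dim H^2_{P_f}=\binom m2$. For the linear tensor $x\px\py+y\py\py$, the group $H^k$ is $\CC$ when $k$ is zero or odd, and vanishes otherwise.
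\end{cor}

\end{document}
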